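# A Universal Threshold for Optical Shock Formation Under General Dispersion Characteristics and Beyond the Slowly Varying Envelope Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of supercontinuum generation by Aceves, Chen, Chung, Hagstrom and Hummel indicate that dispersion fails to arrest an optical shock once the ratio of self-steepening to dispersion passes a critical value. We prove that such a threshold exists. If the group delay has bounded variation, every pulse blows up when its nonlinear delay exceeds a universal multiple of that variation. The criterion does not involve the duration or phase of the pulse, and it is optimal up to the constant. For dispersion of order below one, we prove that the singularity is a shock of bounded amplitude and find its length in the weak dispersion limit. For arbitrary dispersion we obtain a lower bound on spectral broadening. The last part treats models without an envelope approximation.

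## 1. Introduction

The spectrum of a short pulse in a microstructured fiber can broaden to more than an octave [2]. One cause is self-steepening: the peak of the pulse is delayed relative to its wings, and the trailing edge sharpens. Dispersion opposes this process. Whether it succeeds depends on the propagation constant $\beta(\omega)$ far from the carrier frequency, where a Taylor polynomial is unreliable.

For this reason Aceves, Chen, Chung, Hagstrom and Hummel [1] kept the whole function $\beta$ and studied the generalized nonlinear Schrödinger equation (gNLSE)

$$
i\partial_zA+c_3\,\mathcal F^{-1}\big[\beta(\omega)\hat A\big]+\gamma\Big(1+c_2\frac{i}{\omega_0}\partial_t\Big)(|A|^2A)=0. \tag{1}
$$

Here $c_2$ and $c_3$ set the strengths of self-steepening and dispersion. For one fiber and one input pulse, their numerical solutions blew up when $c_2/c_3$ exceeded about $2.1$. They left this transition unexplained and asked that it be tested on other dispersion profiles. Optical shocks also appear as a possibility in the later survey of improved Schrödinger models by Dumas, Lannes and Szeftel [3].

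Rigorous results are available for a single real unknown with dispersion of order $\alpha<1$, where the order is the growth exponent of $\beta$ after its affine part is removed. For quadratic nonlinearity, Castro, Córdoba and Gancedo [4] proved blow-up of a $C^{1+\delta}$ norm, and wave breaking of steep data was established in [5, 6, 7] for restricted ranges of $\alpha$. Oh and Pasqualotto [8] constructed shocks for every $\alpha<1$, from data of positive codimension when $\alpha\ge2/3$. Closest to our setting, Klein, Saut and Wang [9] treated the real cubic equation with homogeneous dispersion of order $0<\alpha<1$, under slope and local amplitude conditions on the data.

In (1), dispersion couples the intensity to a phase which travels at a different speed and is undefined at the zeros of $A$. Apart from real reductions, we know of no proof of blow-up for (1) with dispersion. Nor do we know of one at order one, which is what results when a measured dispersion curve is continued by zero.

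It helps to begin with $c_3=0$. Put $s=\gamma c_2/\omega_0$ and $I=|A|^2$. Then $I_z+3sII_t=0$, and the pulse breaks at the length [10, 1]

$$
z_s=\frac1{3s\max(-I_0')},\qquad I_0=|A(0,\cdot)|^2. \tag{2}
$$

We measure the input by its energy and its mean power,

$$
M=\int I_0\,dt,\qquad P=\frac1M\int I_0^2\,dt .
$$

Thus $sP$ is a nonlinear delay per unit length. With dispersion present we establish four scenarios.

**(i)** The group delay $\beta'$ has finite spread $V$, defined in Section 2. Order one is allowed. Every pulse with $sP>(8+2\sqrt6)\,c_3V$ blows up within an explicit distance (Theorem 1).

**(ii)** The order is below one. The amplitude then stays bounded, so every singularity is a shock. Every nonzero pulse forms one when $c_2/c_3$ is large, and its length tends to $z_s$ as $c_3\to0$ (Theorem 2 and Proposition 3).

**(iii)** Dispersion is strong. The pulse then crosses any prescribed length of fiber, and smooth solitary waves show that only the constant in (i) can be improved (Section 2.4).

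**(iv)** The dispersion is arbitrary. If the shock is arrested, the spectrum must leave every window on which the delay spread is small compared with $sP$ (Theorem 4).

Scenarios (i) and (iv) rest on an interaction functional of the kind introduced by Varadhan and used for conservation laws by Golse and Perthame [11]. The comparison of the transport of two conserved densities goes back, for generalized KdV equations, to Tao [12] and Dodson [13]. Scenario (ii) uses the comparison method of Giaquinta and Giusti [14] for minimizers of nondifferentiable functionals, and is related to Dafermos's study of characteristics [15].

## 2. Formulation of the model

We write $A(t)=\frac1{2\pi}\int\hat A(\omega)e^{-i\omega t}d\omega$ and denote by $L_\beta$ the Fourier multiplier with symbol $\beta$. Equation (1) becomes

$$
A_z+s(|A|^2A)_t=ic_3L_\beta A+i\gamma|A|^2A. \tag{3}
$$

We regard $s>0$, $\gamma\ge0$ and $c_3\ge0$ as independent. Throughout, $\beta$ is real, measurable and polynomially bounded. The input $A_0$ is nonzero and belongs to $H^k(\mathbb R)$ for every $k$.

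As a map of $\mathbb R^2$, $A\mapsto|A|^2A$ is the gradient of $|A|^4/4$, so its Jacobian is symmetric. The operator $iL_\beta$ is skew-adjoint and commutes with $\partial_t$. Hence the energy method for symmetric hyperbolic equations [16] applies, with no contribution from dispersion. There is a unique smooth solution on a maximal interval $[0,z_*)$. It conserves $M$ and satisfies

$$
\frac d{dz}\|A\|_{H^k}\le C_k\|A\|_{W^{1,\infty}}^2\|A\|_{H^k}. \tag{4}
$$

If $U$ solves (3) up to a residual $R$, then

$$
\frac d{dz}\|A-U\|_2\le C\big(\|A\|_{W^{1,\infty}}^2+\|U\|_{W^{1,\infty}}^2\big)\|A-U\|_2+\|R\|_2. \tag{5}
$$

These constants do not depend on $c_3$ or $\beta$. Since $\|A\|_\infty^3\le CM\|A_t\|_\infty$, it follows from (4) that $z_*<\infty$ forces $\sup_t|A_t|$ to be unbounded as $z\to z_*$. We call this *blow-up*. We call it a *shock* if, in addition, $|A|$ stays bounded.

The substitution $\zeta=sz$, $E=e^{-i\gamma t/s}A$ removes self-phase modulation:

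$$
E_\zeta+(|E|^2E)_t=iL_bE,\qquad b(\omega)=\frac{c_3}{s}\,\beta\Big(\omega-\frac\gamma s\Big). \tag{6}
$$

Any affine function can be subtracted from $b$ by a phase rotation and a change of reference frame. We write $\zeta_*=sz_*$, and consider two classes of dispersion.

**Class A (finite delay spread).** The function $\beta$ is locally absolutely continuous and

$$
\beta'(\omega)=\beta_1+\int e^{i\omega y}\,d\mu(y)+\frac12\int\operatorname{sgn}(\omega-a)\,d\nu(a), \tag{7}
$$

where $\beta_1$ is real and $\mu,\nu$ are finite measures, with $\nu$ real. The *delay spread* of this representation is

$$
V=|\mu|(\mathbb R)+C_0|\nu|(\mathbb R),
$$

where $C_0$ is the absolute constant fixed in Lemma 1 below.

If $\beta'$ has bounded variation, we may take $\mu=0$ and $\nu=\beta''$. Then $V=C_0\int|D(\lambda)|\,d\lambda$, where $D$ is the group velocity dispersion. This covers the profile of [1], continued outside the computed band by any integrable $D$. It also covers $\beta=|\omega|$. If $\beta'-\beta_1\in H^1$, we may take $\nu=0$, and no unspecified constant enters.

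**Class B (order below one).** The function $\beta$ is the sum of an affine function, a bounded measurable function $\beta_0$, and a function $\beta_\alpha\in C^2$, all real, with

$$
|\beta_\alpha^{(k)}(\omega)|\le C(1+|\omega|)^{\alpha-k},\qquad k=0,1,2.
$$

The class grows with $\alpha$, so we assume $\frac12\le\alpha<1$. It contains $|\omega|^a$ and $\operatorname{sgn}(\omega)|\omega|^a$ for $0\le a<1$, and every bounded profile, however rough.

### 2.1 Balance laws

Let $\beta$ be in Class A and put $v=c_3V/s$. Subtract from $b$ the linear term coming from $\beta_1$, and a constant so that $b(0)=0$. Then $b'$ has the form (7) with no constant term and with spread $v$.

Let $N$ be the multiplier with symbol $b(\omega)/\omega$, so that $iL_b=-\partial_tN$. Define

$$
B(f,g)=\frac1{4\pi^2}\iint\frac{b(\xi)-b(\eta)}{\xi-\eta}\,\hat f(\xi)\,\overline{\hat g(\eta)}\,e^{-i(\xi-\eta)t}\,d\xi\,d\eta .
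$$

For $f,g$ in every $H^k$, this function has an integrable Fourier transform and therefore vanishes at infinity. It satisfies

$$
\partial_tB(f,g)=-i\big(\bar g\,L_bf-f\,\overline{L_bg}\big). \tag{8}
$$

**Lemma 1.** *There is an absolute constant $C_0$ for which*

$$
\|Nf\|_p\le v\|f\|_p\quad(p=2,4,6),\qquad \|B(f,g)\|_r\le v\|f\|_{p_1}\|g\|_{p_2},
$$

*where $(p_1,p_2,r)$ is $(6,6,3)$, $(2,6,\frac32)$ or $(4,4,2)$.*

*Proof.* The symbols of $N$ and $B$ are the averages over $0<\theta<1$ of $b'(\theta\omega)$ and $b'(\theta\xi+(1-\theta)\eta)$. By Minkowski's inequality it suffices to treat the elementary terms in (7).

For $b'=e^{i\omega y}$ we have

$$
Nf=\int_0^1f(t-\theta y)\,d\theta,\qquad B(f,g)=\int_0^1f(t-\theta y)\,\bar g(t+(1-\theta)y)\,d\theta .
$$

Hölder's inequality gives both bounds with constant one.

For $b'=\operatorname{sgn}(\omega-a)$, the operator $N$ is an average of modulated Hilbert transforms, which are uniformly bounded on $L^p$. For $B$, a modulation of $f$ and $g$ reduces us to $b=|\omega|$. If $\Phi'\in C_c^\infty$, then (8) gives

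$$
\int\Phi'B(f,g)\,dt=i\int\big([\Phi,L_{|\omega|}]f\big)\,\bar g\,dt .
$$

Calderón's commutator theorem [17] states that

$$
\|[\Phi,L_{|\omega|}]f\|_{k_3}\le C\|\Phi'\|_{k_1}\|f\|_{k_2}
$$

whenever $1<k_1,k_2,k_3<\infty$ and $1/k_3=1/k_1+1/k_2$. We apply it with $(k_1,k_2,k_3)=(r',p_1,p_2')$ and conclude by duality. ∎

Set

$$
W=NE+IE,\qquad u=\operatorname{Re}(\bar E\,NE),\qquad \mathcal H=I^2+2u .
$$

Equation (6) reads $E_\zeta+W_t=0$, and $\mathcal H$ is a multiple of its Hamiltonian density. We claim that

$$
\begin{aligned}
I_\zeta+j_t&=0,& j&=\tfrac32I^2+B(E,E),\\
\mathcal H_\zeta+q_t&=0,& q&=2I^3+2Iu+2\operatorname{Re}B(W,E).
\end{aligned} \tag{9}
$$

The first law follows on multiplying (6) by $2\bar E$, taking the real part and using (8). For the second, write

$$
\mathcal H_\zeta=4\operatorname{Re}(\bar WE_\zeta)+2\operatorname{Re}\big(\bar E\,NE_\zeta-\overline{NE}\,E_\zeta\big).
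$$

The first term equals $-2(|W|^2)_t$. Using $E_\zeta=-W_t$ and (8),

$$
\bar E\,NE_\zeta-\overline{NE}\,E_\zeta
=i\big(\bar E\,L_bW-W\,\overline{L_bE}\big)+(W\,\overline{NE})_t
=\big(W\,\overline{NE}-B(W,E)\big)_t .
$$

Since $|W|^2-\operatorname{Re}(W\,\overline{NE})=I^3+Iu$, this proves (9).

Now introduce

$$
h(\zeta,t)=\int_{-\infty}^tI\,dt',\qquad Q=\int h\,\mathcal H\,dt,\qquad Y_k=\int I^k\,dt .
$$

**Lemma 2.** *Along a smooth solution,*

$$
\frac{dQ}{d\zeta}=\int(Iq-j\mathcal H)\,dt\ \ge\ \tfrac12Y_4-4vY_3-4v^2Y_2. \tag{10}
$$

*Proof.* The identity follows from $h_\zeta=-j$, $h_t=I$ and one integration by parts. Expanding,

$$
Iq-j\mathcal H=\tfrac12I^4-I^2u-I^2B(E,E)+2I\operatorname{Re}B(IE,E)+2I\operatorname{Re}B(NE,E)-2uB(E,E).
$$

By Lemma 1 and Hölder's inequality, the last five terms have $L^1$ norms at most, in order,

$$
\begin{aligned}
\|E\|_6^5\,\|NE\|_6&\le vY_3,\\
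\|I^2\|_{3/2}\,\|B(E,E)\|_3&\le vY_3,\\
2\|I\|_3\,\|B(IE,E)\|_{3/2}&\le2vY_3,\\
2\|I\|_2\,\|B(NE,E)\|_2&\le2v^2Y_2,\\
2\|u\|_2\,\|B(E,E)\|_2&\le2v^2Y_2 .
\end{aligned}
$$

Adding these gives (10). ∎

We shall combine (10) with two further consequences of Hölder's inequality, $Y_3^2\le Y_2Y_4$ and $Y_2^3\le M^2Y_4$. With $x=(Y_4/Y_2)^{1/2}$, they give

$$
x\ge\frac{Y_2}M,\qquad \tfrac12Y_4-4vY_3-4v^2Y_2\ge Y_2\big(\tfrac12x^2-4vx-4v^2\big). \tag{11}
$$

### 2.2 Optical shock formation: the threshold

**Theorem 1.** *Let $\beta$ be in Class A, with $c_3V>0$, and suppose that*

$$
\rho:=\frac{sP}{c_3V}=\frac{c_2}{c_3}\,\frac{\gamma P}{\omega_0V}>8+2\sqrt6 .
$$

*Then the solution blows up, and*

$$
z_*\le\frac{2M}{sP^2}\cdot\frac{\rho^2(\rho+4)}{(\rho-4)(\rho^2-16\rho+40)}. \tag{12}
$$

*The integral $\int|A|^4dt$ stays bounded up to $z_*$.*

*Proof.* By (9), $H=\int\mathcal H\,dt$ is conserved. Since $\|u\|_1\le vM$,

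$$
(P-4v)M\le Y_2(\zeta)\le(P+4v)M .
$$

This proves the last assertion.

Put $p=P-4v$. As $P=\rho v$, the hypothesis says that $p>(4+2\sqrt6)v$. The polynomial $\frac12x^2-4vx-4v^2$ is positive and increasing for $x>(4+2\sqrt6)v$, and $x\ge p$ by (11). Therefore

$$
\frac{dQ}{d\zeta}\ge\tfrac12Mp\,(p^2-8vp-8v^2)>0 .
$$

On the other hand $0\le h\le M$, so

$$
\Big|Q-\frac{MH}2\Big|\le\frac M2\|\mathcal H\|_1\le\frac M2(Y_2+2vM).
$$

Applying this at $0$ and at $\zeta$ gives $Q(\zeta)-Q(0)\le M^2(P+4v)$. Hence every $\zeta<\zeta_*$ satisfies

$$
\zeta\le\frac{2M(P+4v)}{p\,(p^2-8vp-8v^2)} .
$$

Substituting $v=P/\rho$ gives (12). ∎

The blow-up region of the $(c_2,c_3)$ plane thus contains a sector bounded by a straight line through the origin, as the computations of [1] suggest. For $I_0=P_0\operatorname{sech}^2(t/t_0)$ we have $P=2P_0/3$. Blow-up then occurs whenever

$$
\frac{c_2}{c_3}>19.4\,\frac{\omega_0V}{\gamma P_0},
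$$

for every width $t_0$ and every chirp. The ratio $c_2/c_3$ alone cannot have a universal critical value, because a factor can be moved between $c_3$ and $\beta$. The number $\rho$ is unaffected by that operation.

### 2.3 Optical shock formation: amplitude and length

**Theorem 2.** *Let $\beta$ be in Class B and put $\varepsilon=c_3/s$.*

**(a)** *For $0\le z<z_*$,*

$$
\sup_t|A(z,t)|^2\le2\max I_0+M+C\big(\varepsilon(sz)^{1-\alpha}\big)^{1/\alpha},
$$

*where $C$ depends only on $\beta$ and $\alpha$. In particular, every blow-up is a shock.*

**(b)** *There are $\varepsilon_0,C_1>0$, depending only on $\beta$, $\alpha$ and $I_0$, such that for $\varepsilon\le\varepsilon_0$ a shock forms at a distance*

$$
z_*\le z_s\big(1+C_1\varepsilon^{2/(3+3\alpha)}\big).
$$

*Proof.* Remove the affine part of $\beta$. In the variable $\zeta=sz$, equation (3) gives

$$
I_\zeta+3II_t=f,\qquad f=2\varepsilon\operatorname{Re}(i\bar A\,L_\beta A).
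$$

With $h$ as before and $F=\int_{-\infty}^tf\,dt'$, this integrates to

$$
h_\zeta+\tfrac32I^2=F. \tag{13}
$$

Fix $Z<\zeta_*$, and let $\Lambda$ be the supremum of $I$ on $[0,Z]\times\mathbb R$.

*Step 1: the dispersive flux is Hölder continuous, whatever the phase.* We show that, for every bounded interval $J$,

$$
\Big|\int_Jf\,dt\Big|\le\kappa|J|^{1-\alpha},\qquad \kappa=C\varepsilon(\Lambda+M). \tag{14}
$$

The bounded part $\beta_0$ contributes at most $2\varepsilon\|\beta_0\|_\infty M^{1/2}(\int_JI)^{1/2}$. We have

$$
\int_JI\le\min(M,\Lambda|J|)\le M^{2\alpha-1}(\Lambda|J|)^{2-2\alpha},
$$

and $M^\alpha\Lambda^{1-\alpha}\le M+\Lambda$. This gives (14) for $\beta_0$.

Split $\beta_\alpha$ by a real dyadic partition of unity into pieces supported in $|\omega|\le2$ and in $|\omega|\sim2^l$, $l\ge1$. Two integrations by parts show that their convolution kernels satisfy

$$
|K_l(t)|\le C2^{l(1+\alpha)}(1+2^l|t|)^{-2},\qquad\text{so}\qquad \sum_l|K_l(t)|\le C|t|^{-1-\alpha}.
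$$

Convolution with $K_l$ is self-adjoint, so the interaction of $J$ with itself cancels:

$$
\operatorname{Re}\int_Ji\bar A\,\big(K_l*(\mathbf 1_JA)\big)\,dt=0 .
$$

The dyadic sum for $L_{\beta_\alpha}A$ converges in $L^2$. The contribution of $\beta_\alpha$ is therefore at most

$$
C\varepsilon\Lambda\int_J\int_{\mathbb R\setminus J}|t-t'|^{-1-\alpha}\,dt'\,dt=C'\varepsilon\Lambda|J|^{1-\alpha}.
$$

*Step 2: characteristics are nearly straight.* Along any $C^1$ curve $y(\zeta)$, equation (13) gives

$$
\frac d{d\zeta}h(\zeta,y)=\tfrac16\dot y^2+F(\zeta,y)-\tfrac16(\dot y-3I)^2 .
$$

The last term vanishes on a characteristic $X$, defined by $\dot X=3I(\zeta,X)$. Thus $X$ minimizes $\int(\frac16\dot y^2+F)\,d\zeta$ among curves with the same endpoints.

On a subinterval of $[0,Z]$ of length $\tau$, compare $X$ with its chord $\bar X$. Let $d^2$ be the mean square deviation of $\dot X$ from its mean on this subinterval. Then $|X-\bar X|\le\tau d$, and minimality together with (14) gives

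$$
\tfrac16\tau d^2\le\int\big(F(\zeta,\bar X)-F(\zeta,X)\big)\,d\zeta\le\tau\kappa(\tau d)^{1-\alpha}.
$$

Hence $d\le(6\kappa\tau^{1-\alpha})^{1/(1+\alpha)}$.

The mean of $\dot X$ over either half of the subinterval differs from its mean over the whole by at most $d$. Halve $[0,\zeta]$ repeatedly toward each endpoint and sum the resulting geometric series. Since $\dot X$ is continuous, we obtain

$$
|I(\zeta,X(\zeta))-I_0(X(0))|\le C\big(\varepsilon(\Lambda+M)Z^{1-\alpha}\big)^{1/(1+\alpha)},\qquad 0\le\zeta\le Z. \tag{15}
$$

*Step 3: the amplitude.* Every point of $[0,Z]\times\mathbb R$ lies on a characteristic. Since $1/(1+\alpha)<1$, Young's inequality and (15) give

$$
\Lambda\le\max I_0+\tfrac12(\Lambda+M)+C(\varepsilon Z^{1-\alpha})^{1/\alpha}.
$$

This proves (a).

*Step 4: the length.* Let $-I_0'$ attain its maximum $m>0$ at $t_1$, so that $\zeta_s:=sz_s=1/(3m)$. Suppose that $\varepsilon\le1$, $Z\le2\zeta_s$ and $Z<\zeta_*$. Put $r=\varepsilon^{1/(3+3\alpha)}$. By (a), the right side of (15) is at most $Cr^3$, where $C$ now depends on $I_0$ as well. Taylor's formula gives

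$$
I_0(t_1-r)-I_0(t_1+r)\ge2mr-Cr^3 .
$$

The characteristics $X_\pm$ starting at $t_1\pm r$ cannot meet while the solution is smooth. Therefore

$$
0<X_+(Z)-X_-(Z)\le2r-3Z(2mr-Cr^3).
$$

For small $\varepsilon$ this forces $Z\le\zeta_s(1+C_1r^2)$, a number strictly below $2\zeta_s$. This proves (b). ∎

### 2.4 Dispersive regularization

We now turn to the other side of the transition.

**Proposition 3.** *Fix $s$, $\gamma$, $\beta$ and $A_0$.*

**(a)** *We have $\liminf_{c_3\to0}z_*\ge z_s$. In Class B, therefore, $z_*\to z_s$ as $c_3\to0$.*

**(b)** *If, on an open set of full measure, $\beta$ is $C^2$ and $\beta''\ne0$, then $z_*\to\infty$ as $c_3\to\infty$.*

*Proof.* Suppose $U(0)=A_0$, $U$ is bounded in $H^2$ on $[0,Z]$ uniformly in $c_3$, and its residual in (3) satisfies $\int_0^Z\|R\|_2\,dz\to0$. As long as $\|A-U\|_{W^{1,\infty}}\le1$, inequality (4) bounds $\|A\|_{H^2}$ uniformly, and (5) makes $\|A-U\|_2$ tend to zero. The interpolation inequality

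$$
\|g\|_{W^{1,\infty}}\le C\|g\|_2^{1/4}\|g\|_{H^2}^{3/4}
$$

then improves the assumed bound to $1/2$. By continuity, $z_*>Z$ once the residual is small enough.

For (a), let $Z<z_s$ and let $I$ be the smooth solution of $I_z+3sII_t=0$ with input $I_0$. Solve the linear equation

$$
U_z+s(IU)_t=i\gamma IU,\qquad U(0)=A_0 .
$$

Both $|U|^2$ and $I$ solve $g_z+sIg_t+2sI_tg=0$ with the same input, so they coincide. The residual is thus $-ic_3L_\beta U$, which is $O(c_3)$ in $L^2$.

For (b), take $U=\exp(ic_3zL_\beta)A_0$. Its residual satisfies $\|R\|_2\le C\|U\|_\infty^2\|A_0\|_{H^1}$. Approximate $\hat A_0$ in $L^1$ by smooth functions compactly supported in the given open set. For each such function, van der Corput's second derivative lemma bounds the corresponding oscillatory integral by $C(c_3z)^{-1/2}$, uniformly in $t$. Hence $\|U(z)\|_\infty\to0$ for each $z>0$. Dominated convergence completes the proof. ∎

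Consider a Class B profile satisfying the hypothesis of (b), and any fiber longer than $z_s$. A shock forms inside this fiber for all small $c_3$, and none forms for large $c_3$.

Next we show that Theorem 1 has the correct form. In (6) take $b=\omega/(1+\omega^2)$, so that $N=(1-\partial_t^2)^{-1}$. Here $d\mu=\frac12|y|e^{-|y|}dy$ and $\nu=0$, so $v=1$ and $\rho=P$.

A real wave $E=\phi(t-\sigma\zeta)$ is a solution if $w=\sigma\phi-\phi^3$ satisfies $w''=w-\phi$. With $I=\phi^2$, the first integral of this equation for a localized wave is

$$
(w')^2=I(I_1-I)(I_2-I),\qquad I_{1,2}=\sigma-\tfrac34\mp\tfrac12\sqrt\Delta,\qquad \Delta=\tfrac94-2\sigma .
$$

For $1<\sigma<9/8$ we have $0<I_1<I_2$, and on $0\le I\le I_1$,

$$
\frac{dw}{d\phi}=\sigma-3I=3(I_1-I)+\Delta+\tfrac32\sqrt\Delta>0 .
$$

There is therefore a smooth, exponentially decaying solitary wave of peak power $I_1$. Its moments are

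$$
Y_k=\int_0^{I_1}\frac{I^{k-1}(\sigma-3I)}{\sqrt{(I_1-I)(I_2-I)}}\,dI .
$$

As $\sigma\to9/8$, the part of the numerator containing $\Delta+\frac32\sqrt\Delta$ contributes $O(\Delta^{1/4})$, because $I_2-I\ge\sqrt\Delta$. The remainder tends to $\frac3k(3/8)^k$ by dominated convergence. Thus $\rho=Y_2/Y_1\to3/16$ along a family of global smooth solutions.

Let $\rho_c$ be the smallest number such that $\rho>\rho_c$ implies blow-up for every Class A profile and every pulse. We have proved

$$
\frac3{16}\le\rho_c\le8+2\sqrt6 .
$$

Some restriction on the order is also necessary. For $\beta=\omega^2$ and $c_3>0$, equation (6) reduces to the derivative nonlinear Schrödinger equation. Bahouri and Perelman [18] proved that it is globally well posed for all data in $H^{1/2}(\mathbb R)$, and higher regularity persists.

### 2.5 Spectral broadening

When the shock is arrested, the interaction functional still gives information about the spectrum.

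**Theorem 4.** *There is an absolute constant $\delta>0$ with the following property. Let $\beta$ be arbitrary, and let $\tilde\beta$ be any Class A profile whose spread satisfies $20c_3V\le sP$. Put $Z=120M/(sP^2)$. If $z_*>Z$, then*

$$
c_3^2\int_0^Z\|L_{\beta-\tilde\beta}A\|_2^2\,dz\ \ge\ \delta\,sP^2. \tag{16}
$$

*Proof.* Build $N$, $B$, $W$ and $\mathcal H$ from $\tilde\beta$. Equation (6) becomes $E_\zeta+W_t=G$, with

$$
\|G\|_2=\frac{c_3}s\|L_{\beta-\tilde\beta}A\|_2 .
$$

The rescaling $E=\sqrt P\,\tilde E(P^2\zeta/M,\,Pt/M)$ divides $v$ by $P$ and $\int\|G\|_2^2\,d\zeta$ by $P^2$. We may thus assume $M=P=1$ and $v\le1/20$. Suppose, for a contradiction, that $\int_0^{120}\|G\|_2^2\,d\zeta<\delta$.

The energy $M$ is still conserved. The two laws (9) acquire the sources

$$
g_1=2\operatorname{Re}(\bar EG),\qquad g_2=4I\operatorname{Re}(\bar EG)+2\operatorname{Re}(\bar G\,NE+\bar E\,NG),
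$$

which satisfy $\|g_1\|_1\le2\|G\|_2$ and $\|g_2\|_1\le4(Y_3^{1/2}+v)\|G\|_2$. They change $dQ/d\zeta$ by at most $\|g_1\|_1\|\mathcal H\|_1+\|g_2\|_1$.

Consider an interval starting at $0$ on which $|H-H(0)|\le0.2$. On it,

$$
0.6\le Y_2\le1.4,\qquad x\ge0.6,\qquad Y_4\ge0.216,\qquad Y_3\le Y_4/0.6,\qquad |Q|\le\|\mathcal H\|_1\le1.5 .
$$

By (11), the right side of (10) is at least $(\frac12-\frac13-\frac1{36})Y_4=\frac5{36}Y_4$. Hence, with absolute constants,

$$
\frac{dQ}{d\zeta}\ge\tfrac5{36}Y_4-C\|G\|_2Y_4^{1/2}\ge\tfrac18Y_4-C'\|G\|_2^2,
\qquad \Big|\frac{dH}{d\zeta}\Big|\le C\|G\|_2Y_4^{1/2}.
$$

For small $\delta$, the first inequality gives $\int Y_4\,d\zeta\le24+8C'\delta\le25$. The second then gives $|H-H(0)|\le5C\sqrt\delta\le0.1$.

By continuity these bounds hold on all of $[0,120]$. But then $\int_0^{120}Y_4\,d\zeta\ge120\times0.216>25$, a contradiction. ∎

To apply the theorem to $\beta\in C^2$, choose a frequency window on which $20C_0c_3\int|\beta''|\,d\omega\le sP$. Let $\tilde\beta$ equal $\beta$ there and follow the tangent lines outside. The left side of (16) then involves only frequencies outside the window.

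For example, take $\beta=\omega^2$ and $\Omega=sP/(80C_0c_3)$. Every pulse satisfies

$$
\int_0^Z\int_{|\omega|>\Omega}(|\omega|-\Omega)^4|\hat A|^2\,d\omega\,dz\ \ge\ \frac{2\pi\delta\,sP^2}{c_3^2}.
$$

Over any fixed length shorter than $z_s$, by contrast, the same integral is $O(c_3^k)$ for every $k$ as $c_3\to0$. Indeed, (4) and the proof of Proposition 3(a) bound every Sobolev norm uniformly there. The generation of frequencies of order $sP/c_3$ therefore sets in at or after the shock length.

## 3. Shock formation beyond the SVEA

None of the proofs above requires a slowly varying envelope approximation (SVEA). With Kerr nonlinearity, the forward Maxwell equation of Husakou and Herrmann [19] for the electric field itself has the normalized form

$$
E_\zeta+\big(NE+|E|^2E\big)_t=0 .
$$

The symbol $n(\omega)$ of $N$ is real and even, and measures the deviation of the refractive index from a constant. Real $E$ describes linear polarization, and $E=E_x+iE_y$ describes general polarization in an isotropic medium.

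This is (3) with $s=c_3=1$, $\gamma=0$ and $\beta=\omega n(\omega)$. All the results of Section 2 apply, and the singularity now occurs in the carrier wave. In Class A, the field blows up whenever

$$
\int|E_0|^4\,dt>(8+2\sqrt6)\,V\int|E_0|^2\,dt .
$$

In Class B, the input $\lambda E_0$ forms a shock for every nonzero $E_0$ and all large $\lambda$, since rescaling the amplitude replaces $c_3$ by $\lambda^{-2}$.

Finally, consider the bidirectional wave equation of [1] with an instantaneous Kerr response,

$$
E_{zz}=\partial_t^2\big(E+\chi*E+E^3\big),\qquad E\ \text{real}.
$$

We assume that $\chi\in L^1$ is real and has finite total variation $k$. This includes the Debye and damped Lorentz responses, though not the parabolic susceptibility used in [1]. Here an elementary variant of Lax's argument [20] suffices.

Write the equation as

$$
E_z+\mathcal B_t=0,\qquad \mathcal B_z+(E+E^3)_t=-\chi'*E .
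$$

Put $c(E)=\sqrt{1+3E^2}$ and $\Gamma(E)=\int_0^Ec$. Take the forward input $\mathcal B_0=\Gamma(E_0)$, and let $a_0=\|\Gamma(E_0)\|_\infty$.

**Proposition 5.** *Let $t_1<t_2$ satisfy $\Delta c:=c(E_0(t_1))-c(E_0(t_2))>0$, and put $Z=2(t_2-t_1)/\Delta c$. If*

$$
12a_0^2e^{kZ}(e^{kZ}-1)\le\Delta c,
$$

*then the fields stay bounded and their derivatives blow up at a distance at most $Z$.*

*Proof.* The Riemann invariants $r_\pm=\frac12(\Gamma\pm\mathcal B)$ satisfy

$$
(\partial_z\pm c\,\partial_t)r_\pm=\mp\tfrac12\chi'*E .
$$

Since $|E|\le|\Gamma|\le|r_+|+|r_-|$, Gronwall's inequality gives $\|r_+\|_\infty+\|r_-\|_\infty\le a_0e^{kz}$.

Initially $r_-=0$. Along a forward characteristic, $\Gamma$ therefore changes by at most $a_0(e^{kz}-1)$. Also $|dc/d\Gamma|\le3|\Gamma|$, so $c$ changes by at most $3a_0^2e^{kZ}(e^{kZ}-1)\le\Delta c/4$.

If the solution were smooth on $[0,Z]$, the forward characteristics from $t_1$ and $t_2$ would have separation at most $t_2-t_1-Z\Delta c/2=0$ at $Z$. This is impossible. The system is symmetrizable hyperbolic, with a source that is bounded on every Sobolev space. Its continuation criterion shows that the derivatives become unbounded. ∎

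For an input $\lambda E_0$ with $\lambda$ small, $a_0^2$ and $\Delta c$ are of order $\lambda^2$, and $Z$ is of order $\lambda^{-2}$. The condition holds when $\lambda^2/k$ exceeds a constant depending on $E_0$. Once more it is a ratio of nonlinearity to dispersion.

## 4. Conclusions

The failure of dispersion to arrest a shock, seen numerically in [1], is a property of the gNLSE itself. For every profile of finite delay spread, blow-up follows once the single number $\rho=\gamma c_2P/(\omega_0c_3V)$ exceeds a universal constant $\rho_c$, which lies between $3/16$ and $8+2\sqrt6$. For order below one, the singularity has bounded amplitude, and $z_s$ is its limiting length. For any profile, a pulse that survives must spread its spectrum beyond the frequencies on which dispersion is weak.

Our criterion is sufficient only. We have not derived the value $2.1$ for the particular fiber of [1], nor shown that the transition along a line in parameter space occurs at a single point. At order one we have proved blow-up of the slope with bounded $L^4$ norm, but not boundedness of the amplitude. The exact value of $\rho_c$, blow-up at orders between one and two, and the effect of a Raman term are not settled here.
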